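\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\edvo{\rule{6pt}{6pt}}

\begin{document}
\baselineskip=14pt plus 2pt

\title[]{A short proof of the Kulikova--Olshanskii theorem on $F/[M,N]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kulikova and Olshanskii proved that, for non-trivial normal subgroups
$M$, $N$ of a free group $F$ with $F/MN$ infinite, $[M,N]$ is not
finitely generated as a normal subgroup. A self-contained proof is
given, which computes the lowest term of one commutator of power series.
\end{abstract}

\maketitle

{\bf 1. Introduction.} Take two normal subgroups $M$ and $N$ of a free
group $F$, and impose on $F$ the relations saying that $M$ commutes with
$N$. Can finitely many of these relations imply all the others?

For $M=N$ the answer goes back to A.L.~Shmelkin \cite{shm}. The following
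sufficient condition is due to J.~Abarbanel and S.~Rosset \cite{ar}. Here
a normal subgroup of $F$ is called {\it normally finitely generated} if it
is the normal closure in $F$ of a finite set.

{\bf Lemma 1.} {\it Suppose that $F$ is finitely generated, $M$ and $N$
are normally finitely generated, and $F/MN$ is finite. Then $[M,N]$ is
normally finitely generated.}

For infinite $F/MN$, negative answers under additional hypotheses were
obtained in \cite{baum} and \cite{ar} (see the account in \cite{ko}).
O.V.~Kulikova and A.Yu.~Olshanskii \cite{ko} removed these hypotheses. The
purpose of this note is to give a simpler proof of their theorem.

{\bf Theorem 1.} {\it If $M\ne1$ and $N\ne1$ are normal subgroups of a
free group $F$ and $F/MN$ is infinite, then $[M,N]$ is not normally
finitely generated.}

Together with Lemma 1, this gives the criterion of \cite{ko}.

{\bf Theorem 2.} {\it Let $F$ be a free group of finite rank, and let
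$M\ne1$ and $N\ne1$ be normally finitely generated. Then $[M,N]$ is
normally finitely generated exactly when $F/MN$ is finite.}

In infinite rank no condition on $MN$ is needed, as was also shown in
\cite{ko}.

{\bf Corollary 1.} {\it In a free group of infinite rank, $[M,N]$ is not
normally finitely generated for any normal subgroups $M\ne1$ and $N\ne1$.}

The proof of Theorem 1 in \cite{ko}, the only earlier one known to us,
starts from the residual nilpotence of free groups and Shmelkin's
embedding theorem for nilpotent wreath products. It then presents the
wreath product as a limit of auxiliary groups given by generators and
relations, and shows that a commutator survives in each of them by mapping
their base groups onto free products. We need neither Shmelkin's theorem,
nor the auxiliary groups, nor free products. We write elements of $MN$ as
power series in variables which are translated by $F/MN$. Finitely many
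relators give finitely many lowest-degree monomials up to translation,
whereas the commutators $[a,fbf^{-1}]$ give infinitely many. The only fact
about free groups that is used is the injectivity of the Magnus expansion,
whose one-sentence proof is included.

Several ingredients are borrowed. The power series are those of W.~Magnus
\cite{mag35}. The map into a semidirect product is modelled on the
embeddings of Magnus \cite{mag39} and Shmelkin \cite{shm}. Passing from
lower central factors to tensor powers of modules, which is what taking
lowest terms amounts to, is a standard device in the study of
$F/\gamma_c(L)$; compare \cite{baum}. The idea of choosing elements of $M$
and $N$ that are not too deep in a central series, and translating one far
away from the other, comes from \cite{ko}. What we add is that the
obstruction can be read from a single coefficient.
\vspace{3mm}

{\bf 2. Proofs.} Throughout, $[u,v]=uvu^{-1}v^{-1}$, $X$ is a basis of
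$F$, $L=MN$, $G=F/L$, and $\bar f$ is the image in $G$ of $f\in F$. Lemma 1
is proved only for the sake of Theorem 2; it is not used for Theorem 1.

{\bf Proof of Lemma 1.} Conjugating finite sets of normal generators by a
transversal of $L$ in $F$, we obtain finite sets $P\subset M$ and
$Q\subset N$ whose normal closures in $L$ are $M$ and $N$. Being of finite
index, $L=MN$ is finitely generated, so we can enlarge $P$ and $Q$ to make
$P\cup Q$ generate $L$. Let $K\le[M,N]$ be the normal closure in $F$ of
the commutators $[p,q]$, where $p\in P$, $q\in Q$. The images of
$\langle P\rangle$ and $\langle Q\rangle$ in $L/K$ commute elementwise and
together generate $L/K$. Hence they are normal in $L/K$, and so they are
the images of $M$ and $N$. Thus $K=[M,N]$. \edvo\vspace{3mm}

{\bf Proof of Theorem 1.} Consider formal power series with integer
coefficients in non-commuting variables $t_{g,x}$ ($g\in G$, $x\in X$),
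each series involving only finitely many variables. The series with
constant term $1$ form a group $U$ under multiplication. The group $G$
acts on the ring of series by the substitutions $g(t_{h,x})=t_{gh,x}$.
Form the semidirect product $U\rtimes G$, in which $gug^{-1}=g(u)$, and
define a homomorphism
$$
F\longrightarrow U\rtimes G,\qquad
x\longmapsto(1+t_{1,x})\,\bar x\quad(x\in X).
$$
It is injective. Indeed, sending $G$ to $1$ and each $t_{g,x}$ to $t_x$
turns it into the Magnus expansion $x\mapsto1+t_x$. In the expansion of a
word $x_1^{e_1}\cdots x_r^{e_r}$ with $r\ge1$, $x_i\ne x_{i+1}$ and
$e_i\ne0$, the monomial $t_{x_1}\cdots t_{x_r}$ has coefficient
$e_1\cdots e_r\ne0$. We identify $F$ with its image. Then $f\in U\bar f$
for every $f\in F$; in particular, $M$ and $N$ lie in $U$.

For $u\in U$ and $k\ge1$, let $u_k$ be the homogeneous part of $u$ of
degree $k$; it is a polynomial. Let $U_k$ consist of the series of the
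form $1+u_k+u_{k+1}+\cdots$. We need three standard rules.

{\bf Lemma 2.} {\it Let $u,u'\in U_k$, $v\in U_l$ and $f\in F$. Then

{\rm(a)} $U_k$ is a subgroup and $(uu')_k=u_k+u'_k$;

{\rm(b)} $fuf^{-1}\in U_k$ and $(fuf^{-1})_k=\bar f(u_k)$;

{\rm(c)} $[u,v]\in U_{k+l}$ and $[u,v]_{k+l}=u_kv_l-v_lu_k$.}

{\bf Proof of Lemma 2.} Write $u=1+\alpha$, $u'=1+\alpha'$, $v=1+\beta$
and $f=s\bar f$ with $s\in U$, and read off the lowest terms in
\begin{gather*}
uu'=1+\alpha+\alpha'+\alpha\alpha',\qquad
u^{-1}=1-\alpha+\alpha^2-\cdots,\\
fuf^{-1}=1+s\,\bar f(\alpha)\,s^{-1},\qquad
[u,v]=1+(\alpha\beta-\beta\alpha)u^{-1}v^{-1}.\quad\edvo
\end{gather*}

We return to the theorem. Since $M$ and $N$ are non-trivial, there are
largest integers $m,n\ge1$ such that $M\le U_m$ and $N\le U_n$. Fix
$a\in M$ and $b\in N$ with $a_m\ne0$ and $b_n\ne0$, and put $d=m+n$. By
(a) and (c), $[M,N]\le U_d$.

Define the {\it gap} of a monomial $t_{g_1,x_1}\cdots t_{g_d,x_d}$ to be
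$g_1^{-1}g_d\in G$. The action of $G$ does not change gaps.

Suppose that $[M,N]$ is the normal closure of a finite set $Y$. Let
$Z\subset G$ be the finite set of gaps of the monomials occurring in the
polynomials $y_d$, $y\in Y$. By (a) and (b), for every $w\in[M,N]$ the
polynomial $w_d$ is an integer combination of translates $g(y_d)$. Hence
\begin{equation}\label{gap}
\text{for $w\in[M,N]$, every monomial occurring in $w_d$ has its gap in $Z$.}
\end{equation}

Pick a monomial $p=t_{h,x}\cdots$ occurring in $a_m$ and a monomial
$q=\cdots t_{h',x'}$ occurring in $b_n$. Each of the conditions
$$
h^{-1}gh'\notin Z,\qquad\text{the variable $t_{h,x}$ does not occur in $g(b_n)$}
$$
excludes only finitely many $g\in G$. As $G$ is infinite, some $g=\bar f$
satisfies both. For $w=[a,fbf^{-1}]\in[M,N]$, rules (b) and (c) give
$$
w_d=a_m\,g(b_n)-g(b_n)\,a_m .
$$
The monomial $p\,g(q)$ occurs in the first product: by homogeneity, its
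coefficient there is the product of the coefficients of $p$ in $a_m$ and
of $q$ in $b_n$. It does not occur in the second product, because it
begins with $t_{h,x}$. So it occurs in $w_d$. But its gap is
$h^{-1}gh'\notin Z$, contrary to (\ref{gap}). \edvo\vspace{3mm}

{\bf Proof of Corollary 1.} Suppose that $[M,N]$ is the normal closure of
a finite set $Y$. Only finitely many commutators are needed to write the
elements of $Y$. Hence there are non-trivial normally finitely generated
subgroups $M_0\le M$ and $N_0\le N$ with $Y\subset[M_0,N_0]$, and then
$[M_0,N_0]$ is the normal closure of $Y$. Some letter of $X$ is absent
from the finitely many normal generators of $M_0$ and $N_0$. The exponent
sum in this letter maps $F/M_0N_0$ onto $\mathbb Z$, so Theorem 1 applies
to $M_0$ and $N_0$ and gives a contradiction. \edvo\vspace{3mm}

{\bf Remark.} The proof of Theorem 1 gives somewhat more. Put $K=[M,N]$.
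The homomorphism $w\mapsto w_d$ has abelian image, so it factors through
$K/[K,K]$. Therefore (\ref{gap}) holds as soon as the finite set $Y$
generates $K/[K,K]$ as an $F/K$-module. Thus, under the hypotheses of
Theorem 1, this relation module is not finitely generated. For $F$ of
finite rank, finite generation of the relation module is equivalent to
$F/K$ being of type $FP_2$ (see \cite[Lemma A5.9]{str}). So $F/[M,N]$ is
not even of type $FP_2$.

\end{document}
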